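# Truthful Advert Assignment with Unknown Click-Through Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pay-per-click auctions over a continuum of search types, in which the platform must learn click-through probabilities while it assigns adverts. We show that any learning algorithm with regret $R$ against time-varying click weights can be converted, as a black box, into a mechanism that is exactly truthful in expectation. The conversion takes polynomial time. It multiplies $R$ by a factor that is polynomial in the number of adverts, the logarithm of the number $T$ of searches, and the reciprocal of the smallest click-through rate of an advert shown alone. In particular we obtain truthful mechanisms with welfare regret $\tilde O(\sqrt T)$ for contextual auctions with several slots and general page layouts. The result covers advertisers who bid separately, in discrete units, on several categories of search. For single-bid advertisers with concave utilities, a Nash equilibrium exists and every Nash equilibrium is efficient up to the same regret.

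## 1 Introduction

A search platform chooses adverts using two kinds of information. Advertisers know what a click is worth to them. The platform knows the search, and from it predicts which adverts will be clicked. Kelly, Key and Walton (2016) showed that these can be combined efficiently: the platform solves an assignment problem on each search, and suitable prices lead advertisers to bid their marginal utilities.

Their analysis takes the click-through probabilities as given. In practice they are learned from the adverts that the platform chooses to show, and those choices depend on the bids. A bid then changes the data on which later assignments rest. A higher bid can bring an advertiser fewer clicks in total, and in that case no prices make the auction truthful.

The usual remedy is to collect data without regard to the bids, which leads to regret of order $T^{2/3}$ over $T$ searches. Babaioff, Kleinberg and Slivkins (2015) obtained a truthful mechanism with regret of order $\sqrt T$, up to logarithms, for one slot and one type of search. Slivkins (2011) raised the problem of designing such rules for richer bandit models. For general classes of contextual assignment policies, the best published rate that we know of is $T^{2/3}$.

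We give a single reduction for all models with independent, identically distributed searches in which a suitable learning algorithm exists. The idea is to decide *how many* clicks each advert receives separately from *how* they are obtained.

The platform draws a vector of click quotas from an exponential family whose natural parameter is the bid vector. The base measure of the family depends on the unknown click-through probabilities, but not on the bids. The mean quota is therefore the gradient of a convex function of the bids, which is what truthfulness requires. The platform never learns this distribution, but it can sample from it using a small number of cheap experiments. It then delivers the quotas exactly, counting the clicks from the experiments towards them. The experiments may depend on the bids in any way, because they leave no trace in the totals.

### 1.1 Outline

Section 2 describes the model. Section 3 constructs the distribution of quotas and states that it can be sampled; the longer proofs are in the appendices. Section 4 gives the mechanism and our main result, Theorem 1. Section 5 treats concave utilities, and Section 6 applies the theorem to particular click models. Section 7 discusses earlier work and Section 8 concludes.

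## 2 The Assignment and Pricing Model

There are $n\ge2$ adverts, each owned by one advertiser. An advertiser who values several categories of search differently is regarded as owning one advert for each category. A click on advert $j$ is worth $v_j\in[0,1]$ to its owner. Each advertiser bids once, before the searches begin, and maximizes the expected value of her clicks less her expected payment. Write $Q=[0,1]^n$, and $b\in Q$ for the bids.

Fix an integer $G\ge T$. An advertiser with one advert may have any value and bid in $[0,1]$. For an advertiser with several adverts, values and bids are multiples of $1/G$. Our bounds depend on $G$ only through $\log G$. Set
$$\delta=\frac1{32\,nG^5}.$$

### 2.1 Assignment Model

Searches $t=1,\dots,T$ have independent, identically distributed types $\tau_t$. For each search the platform chooses a page layout and observes a click vector $c_t\in\{0,1\}^n$. Given the past, the law of $c_t$ depends only on the type and the layout. This law and the distribution of types form the *environment*, which the platform does not know. The click-through probability of one advert may depend on the others shown.

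A *policy* maps types to layouts. The platform uses a set $\Pi$ of policies. Let $Y\subset Q$ be the closed convex hull of their mean click vectors, and let
$$W(\beta)=\max_{y\in Y}\beta\cdot y .$$
When $\Pi$ contains all policies, $Y$ is the feasible set of the SYSTEM problem of Kelly, Key and Walton. The *regret* of a mechanism at bids $b$ is
$$TW(b)-b\cdot\mathbb E\sum_t c_t .$$
Under truthful bidding this is the loss of social welfare.

We assume that $\Pi$ contains the blank policy, which yields no clicks, and for each $j$ a *solo* policy, which shows only advert $j$. Let $\mu_j$ be the click-through rate of that policy, and let $\mu=\min_j\mu_j$. These rates are not known to the platform. All maps are assumed measurable.

### 2.2 Learning Model

A *learner* is given a weight vector $\beta_t\in[-1,1]^n$ before search $t$, and then chooses a policy from $\Pi$, possibly at random. It has *regret $R$* if, whenever the weights are chosen as functions of the past,
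$$\sum_{t=1}^T\beta_t\cdot c_t\ \ge\ \max_{y\in Y}\sum_{t=1}^T\beta_t\cdot y-R\qquad\text{with probability at least }1-\delta. \tag{2.1}$$
No incentive property is required of it. Standard bandit algorithms satisfy (2.1), as we recall in Section 6. Since the weights can be set to zero after a stopping time, (2.1) also holds for sums up to a stopping time.

Enlarging $R$ if necessary, we assume $R\ge n\sqrt{T\log(2n/\delta)}$. Under any rule for choosing policies, the conditional mean of $c_t$ lies in $Y$. The maximal Azuma–Hoeffding inequality then shows that, with probability at least $1-\delta$,
$$\min_{y\in Y}\Big\|\sum_{s\le t}c_s-ty\Big\|_1\le R\qquad\text{for all }t\le T. \tag{2.2}$$

### 2.3 Pricing Model

An *allocation rule* takes a vector $b\in Q$ and chooses policies for the $T$ searches. Let $A(b)$ be its expected total click vector. We price it by the resampling method of Babaioff, Kleinberg and Slivkins (2015).

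Let $\theta=T^{-1/2}$. Independently for each advertiser $i$, set $\chi_i=1$ with probability $1-\theta$. Otherwise draw $\chi_i$ from the density $(1-\theta)x^{-\theta}$ on $(0,1)$. Multiply her bid vector $b_i$ by $\chi_i$. If she owns a single advert, round the result at random to one of the two neighbouring multiples of $1/G$, preserving its mean. Run the allocation rule on the modified bids.

Each click is charged at the original bid. If $\chi_i<1$, advertiser $i$ also receives a rebate of $1/\theta$ times her charges.

Fix the other bids, and let $a(b_i)$ be the expected click vector of advertiser $i$. If $s$ is uniform on $[0,1]$, then $s\chi_i$ has density
$$\mathbb E\big[\mathbf I(\chi_i\ge x)/\chi_i\big]=(1-\theta)x^{-\theta},$$
which is the density of $\chi_i$ given $\chi_i<1$. Her expected rebate is therefore $\int_0^1b_i\cdot a(sb_i)\,ds$, and her expected payoff is
$$u_i(b_i)=(v_i-b_i)\cdot a(b_i)+\int_0^1 b_i\cdot a(sb_i)\,ds . \tag{2.3}$$
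For a single advert, the expected payment is the one used by Kelly, Key and Walton.

## 3 Optimization Preliminaries

We use the following parameters, none of which depends on the bids or the environment:
$$M=e^6T^n,\qquad L=\lceil 2\log M+\log(1/\delta)\rceil,\qquad r=2n^{3/2},\qquad k=\lceil4e^5\log(1/\delta)\rceil,$$
$$H=\lceil C_1L^3n^2r^2\rceil,\qquad J=k(H+1)+2n\big(\lceil20n^2\log(nT)\rceil+1\big),$$
$$N=\Big\lfloor\frac{T}{24\,rLk(J+1)}\Big\rfloor,\qquad \gamma=\frac{5R}N,\qquad T_0=(J+1)N .$$
Here $C_1$ is an absolute constant fixed in Appendix B. The platform will run at most $J$ experiments of at most $N$ searches each, and $\gamma$ is the accuracy of an experiment. In this section we assume $N\ge1$ and $\gamma\le1$. Then
$$L=O(n\log(nG)),\qquad \gamma T=O(n^{13/2}L^6R),\qquad \gamma/n\ge1/T. \tag{3.1}$$

Fix bids $b$, and for $z\in Q$ define
$$F(z)=\min_{y\in Y}\|z-y\|_1,\qquad V(z)=W(b)-b\cdot z+2F(z).$$
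Thus $V(z)$ is small when the click-through rates $z$ are nearly feasible and nearly optimal. The function $V$ is convex and $3$-Lipschitz in $\|\cdot\|_1$. It satisfies $V\ge F\ge0$, and it vanishes at any $y^*\in Y$ with $b\cdot y^*=W(b)$. We shall use the convex sets
$$S=\{z\in Q:V(z)\le L\gamma\},\qquad S'=\{z\in Q:V(z)\le3L\gamma\}.$$

### 3.1 Tracking a target

To *track* $z\in Q$, start a fresh copy of the learner with $\beta_1=0$. Obtain $\beta_{t+1}$ by projecting $\beta_t+(z-c_t)/\sqrt T$ onto $[-1,1]^n$. The weight of an advert thus rises while it falls short of its target. Tracking makes no use of the bids. Write $X_t=\sum_{s\le t}c_s$ and $\bar\beta_t=t^{-1}\sum_{s\le t}\beta_s$.

**Lemma 1.** *For any stopping time $1\le t\le T$, with probability at least $1-2\delta$,*
$$tF(z)-R\ \le\ \|tz-X_t\|_1\ \le\ t\big(\bar\beta_t\cdot z-W(\bar\beta_t)\big)+2R\ \le\ tF(z)+2R .$$

The lemma lets the platform measure $F(z)$. At a poor point $z$ the measurement could waste much welfare, so we allow it to be abandoned.

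First run a *pilot*: $N$ searches of the learner with constant weights $b$. Let $x_0$ be its average click vector and let $\hat W=b\cdot x_0$. By (2.1) and (2.2), with probability at least $1-2\delta$,
$$|\hat W-W(b)|\le R/N\quad\text{and}\quad F(x_0)\le R/N,\qquad\text{and hence}\quad V(x_0)\le\gamma. \tag{3.2}$$

To *test* $z$, track it for at most $N$ searches and monitor
$$g_t=t(\hat W-b\cdot z)+2\|tz-X_t\|_1 .$$
The test stops and *fails* as soon as $g_t>2L\gamma N$. Otherwise it *passes*, with *score* $\varphi=\|z-X_N/N\|_1$.

**Lemma 2.** *Suppose (3.2) holds, and let $t$ be the length of a test of $z$. With probability at least $1-2\delta$:*

*(a) if the test fails, then $(2\bar\beta_t-b)\cdot(z'-z)<0$ for all $z'\in S$, and in particular $z\notin S$;*

*(b) if it passes, then $z\in S'$ and $|\varphi-F(z)|\le\gamma/2$;*

*(c) in either case $tW(b)-b\cdot X_t\le3L\gamma N$.*

Lemmas 1 and 2 are proved in Appendix A.

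### 3.2 The distribution of quotas

Imagine tracking $z$ for all $N$ searches, computing $\|z-X_N/N\|_1$, and clipping the result to $[F(z)-\gamma/2,\,F(z)+\gamma/2]$. Let $\sigma_z$ be the law of this number. It depends on the environment and the learner, but not on the bids. Define a probability measure on pairs $(z,\varphi)$, with $z\in Q$, by
$$\nu_b(dz,d\varphi)=\exp\Big(\frac{b\cdot z-2\varphi-\Psi(b)}\gamma\Big)\,dz\,\sigma_z(d\varphi),$$
where $\Psi(b)$ normalizes it. This is an exponential family in $b$. Hence $\Psi$ is smooth and convex, and
$$\nabla\Psi(b)=\mathbb E_{\nu_b}z .$$

The measure $\nu_b$ is proportional to $w(z,\varphi)\,dz\,\sigma_z(d\varphi)$, where $w=\exp((b\cdot z-2\varphi-W(b))/\gamma)$ satisfies
$$e^{-1}e^{-V(z)/\gamma}\le w(z,\varphi)\le e\,e^{-V(z)/\gamma}. \tag{3.3}$$
On the box $y^*+(\gamma/n)(Q-y^*)$ we have $V\le3\gamma$, and this box has volume at least $T^{-n}$. The total mass of $w$ therefore lies between $e^{-4}T^{-n}$ and $e$. It follows that
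$$\nu_b(z\notin S)\le e^{5-L}T^n\le\delta/M. \tag{3.4}$$
Since $V\le3n$ on $Q$, we obtain
$$W(b)-b\cdot\nabla\Psi(b)\le\mathbb E_{\nu_b}V\le L\gamma+3n\delta. \tag{3.5}$$

The next result says that the platform can produce a point with almost exactly the mean $\nabla\Psi(b)$. It also says that this point leaves room to compensate for the clicks generated in finding it.

**Proposition 1 (Sampling).** *There is a procedure which, given $b$, uses exactly $T_0$ searches and returns a point $\bar z\in Q$. Let $X$ be its total click vector. The procedure can be coupled with a random $z^*\in Q$ of mean $\nabla\Psi(b)$ so that, with probability at least $1-T\delta/2$, we have $\bar z=z^*$ and*
$$\bar z+\lambda\,(\bar z-X/T_0)\in S'\qquad\text{for all }0\le\lambda\le\frac1{6rLk}.$$

The proof is in Appendix B.

## 4 Mechanism Design

Our main result is the following.

**Theorem 1.** *Given a learner, there is a pay-per-click mechanism that uses it as a black box, with polynomially many further arithmetic operations. In every environment in which the learner has regret $R$, the mechanism has the following properties.*

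*(a) Whatever the others bid, bidding her true values maximizes each advertiser's expected payoff. No click is charged more than its bid.*

*(b) At every bid vector the regret is at most*
$$\mathcal R=C\,n^{16}\log^7(nG)\,\frac R\mu,$$
*where $C$ is an absolute constant.*

Part (a) holds even when $\mu=0$. We have not tried to reduce the exponents in part (b).

If $T<64n^2$ then $\mathcal R\ge nT$, and it suffices to show blank pages and charge nothing. So assume $T\ge64n^2$. The mechanism applies the prices of Section 2.3 to the allocation rule below.

**Stage 1: calibration.** Use each solo policy for $N_0=\lfloor\sqrt T\rfloor$ searches. Let $\hat\mu$ be the smallest of the $n$ click counts, divided by $8N_0$. Put
$$\Delta=\lceil4L\gamma T\rceil,\qquad T_2=\lceil8\Delta/\hat\mu\rceil,\qquad T_1=T-n(N_0+1)-nT_2 .$$
Run Stages 2–4 only if $N\ge1$, every count is at least $L$, and $nT_2\le T/4$. In that case $T_1\ge T/2$ and $\gamma\le1$.

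**Stage 2: sampling.** Run the procedure of Proposition 1, obtaining $\bar z$ and $X$. With independent $U_j$ uniform on $[0,1)$, set the quotas
$$Z_j=\lfloor T_1\bar z_j+\Delta+U_j\rfloor .$$

**Stage 3: delivery.** Track $\xi=(T_1\bar z-X)/(T_1-T_0)$ for $T_1-T_0$ searches.

**Stage 4: topping up.** Give each advert $j$ a block of $T_2$ searches. Use its solo policy until its clicks since the start of Stage 2 reach $Z_j$.

**Stage 5: a final search for each advert.** For each $j$, on one search, use its solo policy with probability $b_j$.

Unused searches receive blank pages. If an instruction in Stages 2–4 cannot be carried out, the rest of those stages is left blank.

### 4.1 Proof of Theorem 1

We first show that the expected clicks are very close to the gradient of a strongly convex function.

**Proposition 2.** *There is a smooth function $\Phi$, depending on the environment, such that $\Phi(b)-\mu\|b\|_2^2/2$ is convex and, for all $b\in Q$,*
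$$\|A(b)-\nabla\Phi(b)\|_\infty\le\eta:=\frac{\mu}{16nG^2}.$$
*Moreover, $TW(b)-b\cdot A(b)=O(n^{16}\log^7(nG)R/\mu)$.*

*Proof.* Stage 1 does not depend on the bids. Condition on it, and consider first the event $E$ that Stages 2–4 are run and $\hat\mu\le\mu$.

We have $\xi=\bar z+\lambda(\bar z-X/T_0)$, where
$$\lambda=\frac{T_0}{T_1-T_0}\le\frac{4T_0}T\le\frac1{6rLk}.$$
On the good event of Proposition 1, $\xi\in S'$, and so $F(\xi)\le3L\gamma$. Let $X'$ be the total click vector of Stages 2 and 3. By Lemma 1, except with probability $2\delta$,
$$\|X'-T_1\bar z\|_1\le3L\gamma T+2R\le\Delta .$$
As $X'_j$ is an integer, it follows that $0\le Z_j-X'_j\le3\Delta$.

A full block of $T_2$ solo searches yields at least $8\Delta$ clicks in expectation. By the Chernoff bound it yields fewer than $4\Delta$ with probability at most $e^{-\Delta}\le\delta$.

Hence, except with probability $T\delta$, Stages 2–4 give each advert $j$ exactly $\lfloor T_1z_j^*+\Delta+U_j\rfloor$ clicks. This number and the actual count both lie in $[0,T]$. So on $E$ the conditional mean click vector of these stages is within $T^2\delta$, in each coordinate, of
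$$T_1\nabla\Psi(b)+\Delta\mathbf 1 . \tag{4.1}$$
On $E$ we have $\mu\ge\hat\mu\ge1/T$, so this error is at most $\mu T^3\delta$.

Next consider the event that every count is at least $L$ but $\hat\mu>\mu$. An advert with $\mu_j=\mu$ then has a count of at least $x=\max(L,8N_0\mu)$. By the Chernoff bound, and since $e/8<e^{-1}$, this has probability at most
$$\Big(\frac{eN_0\mu}x\Big)^x\le\frac{eN_0\mu}L\,e^{-(L-1)}\le\mu T\delta. \tag{4.2}$$
The event contributes at most $\mu T^2\delta$ to each coordinate of $A(b)$. In all remaining cases Stages 2–4 are skipped.

Stages 1 and 5 give advert $j$ exactly $N_0\mu_j+\mu_jb_j$ expected clicks. Put
$$\Phi(b)=\mathbb E[T_1\mathbf I_E]\,\Psi(b)+\sum_j\big(\Delta\,\mathbb P(E)+N_0\mu_j\big)b_j+\frac12\sum_j\mu_jb_j^2 ,$$
omitting the terms that involve $E$ if $\mathbb P(E)=0$. This function has the required convexity, and the total error is at most $2\mu T^3\delta\le\eta$.

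It remains to bound the regret, which never exceeds $nT$. If $N=0$ or $N_0\mu<8L$, the claimed bound is at least of order $nT$. Otherwise, by the Chernoff bound, every count is at least $N_0\mu/2\ge L$ except with probability $n\delta$. With (4.2), this gives $\mu/16\le\hat\mu\le\mu$ outside an event that contributes $O(1)$ to the regret.

For such $\hat\mu$, if $nT_2>T/4$ then $nT=O(n^2L\gamma T/\mu)$. If $nT_2\le T/4$, then (4.1) and (3.5) bound the conditional regret by
$$n(T-T_1)+TL\gamma+4nT^2\delta=O\big(n^2\sqrt T+n^2L\gamma T/\mu\big).$$
In both cases the claim follows from (3.1). ∎

*Proof of Theorem 1.* Fix an advertiser and the bids of the others.

Suppose she owns a single advert $j$. By Proposition 2, for any values of the other coordinates,
$$A_j(b+e_j/G)-A_j(b)\ge\frac\mu G-2\eta\ge\frac{\mu}{2G}.$$
Random rounding interpolates linearly between multiples of $1/G$. So $a$ is nondecreasing, and it is strictly increasing if $\mu>0$. By (2.3),
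$$u_i(v_i)-u_i(b_i)=\int_{b_i}^{v_i}\big(a(s)-a(b_i)\big)\,ds\ge0 .$$

Suppose instead that she owns several adverts. Let $f$ be $\Phi$ as a function of her modified bid, averaged over the modified bids of the others. Define
$$\tilde f(b_i)=\mathbb E\left[\frac{f(\chi_ib_i)-f(0)}{\chi_i}\right].$$
Then $\tilde f(0)=0$ and $\nabla\tilde f(b_i)=\mathbb E\nabla f(\chi_ib_i)$, so $\|a-\nabla\tilde f\|_\infty\le\eta$. Also $\tilde f$ is strongly convex with modulus $\mu\,\mathbb E\chi_i\ge\mu/2$. By (2.3),
$$u_i(b_i)\le\tilde f(b_i)+(v_i-b_i)\cdot\nabla\tilde f(b_i)+2n\eta,\qquad u_i(v_i)\ge\tilde f(v_i)-n\eta .$$
For $b_i\ne v_i$ we have $\|v_i-b_i\|_2\ge1/G$, and therefore
$$u_i(v_i)-u_i(b_i)\ge\frac\mu4\|v_i-b_i\|_2^2-3n\eta\ge\frac{\mu}{16G^2}\ge0 .$$
Rebates are nonnegative, so part (a) follows.

For part (b), some bid is resampled with probability at most $n\theta$, which costs at most $n^2\sqrt T$. Rounding moves each bid by at most $1/G$, which costs at most $2nT/G\le2n$. Both terms are absorbed by the bound of Proposition 2.

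Apart from the learner, the mechanism performs only polynomially many weight updates, ellipsoid updates and random-walk steps. ∎

## 5 Concave Utilities

We now consider the advertisers of Kelly, Key and Walton. Advertiser $i$ owns one advert and has a concave, continuously differentiable utility $U_i$ on $[0,1]$. We scale utilities so that $0\le U_i'\le1$. Let $y_i(b)$ and $P_i(b)$ be her expected clicks and expected payment per search under the mechanism. Her payoff is $U_i(y_i(b))-P_i(b)$.

**Theorem 2.** *If $\mu>0$, the game has a pure Nash equilibrium, and every pure Nash equilibrium $b^*$ satisfies*
$$\sum_iU_i(y_i(b^*))\ \ge\ \max_{y\in Y}\sum_iU_i(y_i)-\frac{\mathcal R}T .$$

*Proof.* The claim is trivial if $T<64n^2$. Otherwise $y(b)$ is continuous, because of the random rounding, and $y_i$ is strictly increasing in $b_i$.

Fix the other bids. By the intermediate value theorem there is $\hat b\in[0,1]$ with $\hat b=U_i'(y_i(\hat b))$. For $b_i\neq\hat b$, the payment formula and concavity give
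$$P_i(b_i)-P_i(\hat b)=\int_{\hat b}^{b_i}s\,dy_i(s)>\hat b\,\big(y_i(b_i)-y_i(\hat b)\big)\ge U_i(y_i(b_i))-U_i(y_i(\hat b)).$$
Thus $\hat b$ is the unique best response. The equilibria are therefore the fixed points of $b\mapsto(U_i'(y_i(b)))_i$, and one exists by Brouwer's theorem. At a fixed point, for any $y\in Y$,
$$\sum_i\big(U_i(y_i)-U_i(y_i(b^*))\big)\le b^*\cdot\big(y-y(b^*)\big)\le\frac{\mathcal R}T .\qquad∎$$

## 6 General Assignments

To apply Theorem 1 we need only a learner satisfying (2.1). We give three.

**Example 1 (an arbitrary policy class).** Suppose there are $K$ layouts, and that $\Pi$ is finite and includes the constant policies. Run Exp4.P (Beygelzimer et al., 2011) with reward $(n+\beta_t\cdot c_t)/(2n)\in[0,1]$. With probability $1-\delta$ its regret against the realized reward of the best policy is $O(\sqrt{KT\log(|\Pi|/\delta)})$. Azuma's inequality, applied to each policy, converts realized rewards to means. Hence
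$$R=O\big(n\sqrt{KT\log(n|\Pi|/\delta)}\big).$$
No assumption is made on the click-through probabilities, so the mechanism is truthful in every environment.

**Example 2 (several slots and a linear model).** Suppose advert $j$ in slot $l$ is clicked with probability $p_{jl}^\tau=\omega_j\cdot x_{jl}^\tau$. The features $x_{jl}^\tau\in\mathbb R^d$ are observed, the parameters $\omega_j$ are unknown, and both have norm at most one. Let $\Pi$ contain all policies.

Estimate each $\omega_j$ by ridge regression, with regularized design matrix $B_j$. Abbasi-Yadkori, Pál and Szepesvári (2011) show that, with probability $1-\delta/2$, at all times and for all $j$ and $x$,
$$|(\hat\omega_j-\omega_j)\cdot x|\le\alpha\|x\|_{B_j^{-1}},\qquad \alpha=O\big(\sqrt{d\log(nT/\delta)}\big).$$
They also show that, for each $j$, the squares of the norms $\|x\|_{B_j^{-1}}$ of the features actually shown sum to $O(d\log T)$.

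On each search, solve the assignment problem with weights $\beta_{t,j}\,\hat\omega_j\cdot x_{jl}^\tau+\alpha\|x_{jl}^\tau\|_{B_j^{-1}}$. These weights overestimate the true ones, so the loss on a search is at most twice the sum of the bonuses of the adverts shown. The true optimal assignment has conditional mean value $W(\beta_t)$. The Cauchy–Schwarz and Azuma inequalities now give
$$R=O\big(nd\sqrt T\log(nT/\delta)\big).$$
The whole mechanism runs in polynomial time. Its benchmark is the optimum of a platform that knows every $p_{jl}^\tau$.

**Example 3 (a regression model).** Suppose there are $K$ layouts, and that the click-through probabilities, as a function of type and layout, lie in a known finite class $\mathcal F$. Let $\Pi$ contain all policies. SquareCB (Foster and Rakhlin, 2020), with $(\tau_t,\beta_t)$ as its context, gives $R=O\big(n\sqrt{KT\log(n|\mathcal F|/\delta)}\big)$.

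In each example, with $G$ polynomial in $T$ and the other parameters fixed, the regret of the mechanism is $\tilde O(\sqrt T)$. This dependence on $T$ is optimal up to logarithms. Even without incentives, regret $\Omega(\sqrt T)$ is unavoidable for two adverts with click-through rates near $1/2$ (Auer et al., 2002).

## 7 Related Work

The model of a stream of varied searches, and the equilibrium argument of Section 5, come from Kelly, Key and Walton (2016). Our tracking weights move in the same way as the bids in their dynamics.

Babaioff, Sharma and Slivkins (2014) and Devanur and Kakade (2009) showed that deterministic mechanisms which are truthful for every realization of the clicks have regret $\Omega(T^{2/3})$. The closest work to ours is Babaioff, Kleinberg and Slivkins (2015). They reduce the design of truthful mechanisms to that of monotone allocation rules, and we use their prices. Their $\sqrt T$ rule is for one slot without contexts. In that setting it is truthful for every realization of the clicks and needs no factor $1/\mu$. Babaioff, Kleinberg and Slivkins (2013) extend the prices to advertisers with several adverts. They also show that truthfulness for every realization then essentially prevents the allocation from using the bids, which is why we take expectations over clicks.

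For several slots, Gatti et al. (2015) give truthful mechanisms with regret of order $T^{2/3}$. For contextual policy classes, Xu, Kumar and Abernethy (2023) obtain the same rate with approximate truthfulness, in a model where bids may change on each search. Zhang and Luo (2023) obtain $\sqrt T$ revenue regret when each search is sold by its own second-price auction. Feng, Liaw and Zhou (2023) consider forward-looking advertisers and leave the contextual case open. Chen, Feng and Zhao (2026) study a procurement analogue.

Several of our ingredients are borrowed.

- The truthfulness of exponential weighting is due to Huang and Kannan (2012). Dughmi et al. (2017) sample such weights exactly from noisy observations in a Bayesian reduction, and Dughmi and Roughgarden (2010) make approximation schemes truthful as black boxes.
- Absorbing a small incentive error with a strictly truthful component appears in Nissim, Smorodinsky and Tennenholtz (2012).
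- Tracking is a form of Blackwell approachability, used for bandits by Agrawal and Devanur (2014).
- Our random walk combines the stretch move of Goodman and Weare (2010) with the pseudo-marginal method of Andrieu and Roberts (2009). Sampling from nearly log-concave densities was studied by Applegate and Kannan (1991) and Belloni et al. (2015).

The new steps are to take the base measure from the learner's own behaviour under tracking, and to cancel the bid-dependent experiments by delivering quotas exactly.

## 8 Concluding Remarks

When searches are independent and identically distributed, a platform can be exactly truthful and still learn at the rate of its learning algorithm, up to logarithms of $T$. This holds whatever statistical model the algorithm uses.

The result is about rates, and the mechanism is not practical as it stands. The factor $n^{16}/\mu$ is large, and the rebates are rare and large. The proof also uses that advertisers bid once and care only about their total clicks. We leave open whether the factor $1/\mu$ can be removed, whether advertisers with several adverts can be given a continuum of values, and whether a similar reduction exists for adversarial searches.

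## A Proof of Lemmas 1 and 2

*Proof of Lemma 1.* The first inequality follows from (2.2). For the second, fix $\beta\in[-1,1]^n$. Projection does not increase distances, so
$$\|\beta_{s+1}-\beta\|_2^2\le\|\beta_s-\beta\|_2^2-\frac2{\sqrt T}(\beta-\beta_s)\cdot(z-c_s)+\frac nT .$$
Summing over $s\le t$ gives $\sum_s(\beta-\beta_s)\cdot(z-c_s)\le n\sqrt T\le R$. Maximizing over $\beta$ and then applying (2.1),
$$\|tz-X_t\|_1\le\sum_{s\le t}\beta_s\cdot(z-c_s)+R\le t\big(\bar\beta_t\cdot z-W(\bar\beta_t)\big)+2R .$$
The last inequality holds because $\beta\cdot z-W(\beta)\le\beta\cdot(z-y)\le\|z-y\|_1$ for every $y\in Y$ and $\beta\in[-1,1]^n$. ∎

*Proof of Lemma 2.* Work on the event of Lemma 1. The affine function
$$\ell(z')=W(b)-b\cdot z'+2\big(\bar\beta_t\cdot z'-W(\bar\beta_t)\big)$$
is at most $V(z')$ everywhere. By Lemma 1 and (3.2),
$$g_t\le t\ell(z)+5R=t\ell(z)+\gamma N .$$
If the test fails, then $t\ell(z)>(2L-1)\gamma N$. So $\ell(z)>L\gamma\ge\ell(z')$ for all $z'\in S$, which is (a).

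If the test passes, Lemma 1 gives $|\varphi-F(z)|\le2R/N\le\gamma/2$. It also gives $NV(z)\le g_N+3R\le3L\gamma N$. This is (b).

Finally, $g_t$ increases by at most $3n$ on each search, so $g_t\le2L\gamma N+3n$ when the test ends. Hence
$$tW(b)-b\cdot X_t\le t\big(W(b)-b\cdot z\big)+\|tz-X_t\|_1\le g_t+R\le3L\gamma N .\qquad∎$$

## B Proof of Proposition 1

We use three standard facts. Let $\mathbb B$ be the Euclidean unit ball in $\mathbb R^n$.

**(F1) Shallow cuts** (Grötschel, Lovász and Schrijver, 1988, §3.3). Let $P$ be invertible and $q\ne0$. The part of the ellipsoid $m+P\mathbb B$ on which $q\cdot(z-m)\le\|P^{\mathsf T}q\|_2/(2n)$ lies in an explicitly computable ellipsoid whose volume is at most $e^{-1/(20n)}$ times the original.

**(F2) Isoperimetry** (Lovász and Simonovits, 1993). Let $p$ be a log-concave probability measure on a convex body of diameter at most $2r$. If the body is partitioned into $K_1,K_2,K_3$, with $K_1$ and $K_2$ at distance at least $h$, then $p(K_3)\ge(h/r)\min\{p(K_1),p(K_2)\}$.

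**(F3) Mixing** (Lovász and Simonovits, 1993). Suppose a lazy reversible Markov chain has conductance at least $\kappa$, and its initial law has density at most $M$ with respect to the stationary law. After $H$ steps its total variation distance from stationarity is at most $\sqrt M(1-\kappa^2/2)^H$.

The procedure runs the pilot, finds an ellipsoid that approximates $S$, and runs $k$ random walks. It then fills the remainder of its $T_0$ searches with a fresh copy of the learner at constant weights $b$. It makes at most $J$ tests. If it cannot continue, it returns $\bar z=0$.

### B.1 Finding an ellipsoid

Assume (3.2) and that each test satisfies the conclusions of Lemma 2. Maintain an ellipsoid $m+P\mathbb B$ containing $S$, starting with the ball circumscribed about $Q$. Examine the $2n$ points $m\pm Pe_j/(2n)$.

If such a point $z$ lies outside $Q$, a face of $Q$ provides $q\ne0$ with $q\cdot(z'-z)\le0$ for all $z'\in S$. Otherwise test all $2n$ points. A failed test provides such a $q$, by Lemma 2(a). In either case $q\cdot(z-m)\le\|P^{\mathsf T}q\|_2/(2n)$, so we may shrink the ellipsoid by (F1) and repeat.

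The initial volume is at most $n^{n/2}$, and $S$ has volume at least $T^{-n}$. So after at most $20n^2\log(nT)$ cuts, all $2n$ points pass. They lie in $S'$, and their convex hull contains $m+D$, where $D=P\mathbb B/r$. Thus
$$m+D\subset S',\qquad S\subset m+rD. \tag{B.1}$$
We now condition on a pilot satisfying (3.2) and an ellipsoid satisfying (B.1).

### B.2 The random walk

Let $\Omega=Q\cap(m+rD)$ and $\rho=1-1/L$. Since $L\ge2n$, we have $\rho^n\ge1/2$. A state of the walk is a pair $(z,\varphi)$. The initial point $z$ is uniform on $x_0+(\gamma/n)(Q-x_0)$, where $V\le4\gamma$, and $\varphi$ is its score in a test.

At each step the walk stays put with probability $1/2$. Otherwise it draws $u$ uniformly from $m+D$ and a fair sign $s\in\{1,-1\}$, and proposes
$$z'=u+\rho^s(z-u).$$
If $z'\in\Omega$ and a test of $z'$ passes with score $\varphi'$, the walk moves to $(z',\varphi')$ with probability
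$$\min\Big\{1,\ \rho^{sn}\exp\Big(\frac{b\cdot(z'-z)-2(\varphi'-\varphi)}\gamma\Big)\Big\}.$$
In all other cases it stays. The procedure runs $k$ such walks of $H$ steps each, and $\bar z$ is the average of their final points.

Define the *ideal walk* in the same way, except that tests never fail and the score of a point $z'$ is drawn from $\sigma_{z'}$. Let $\nu$ be $\nu_b$ conditioned on $z\in\Omega$. For fixed $u$, the map $(z,s)\mapsto(z',-s)$ is an involution with Jacobian $\rho^{sn}$. The acceptance probability is therefore the Metropolis–Hastings one, and the ideal walk is reversible with respect to $\nu$.

The initial box lies in $S\subset\Omega$, has volume at least $T^{-n}$, and has $w\ge e^{-5}$ by (3.3). The total mass of $w$ is at most $e$. So the initial law has density at most $M$ with respect to $\nu$.

**Lemma 3.** *The ideal walk has conductance at least $c/(Lnr)$, for an absolute constant $c>0$.*

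*Proof.* Measure distances in the norm with unit ball $D$, so that $\Omega$ has diameter at most $2r$. Let $h=1/(2nL)$.

When $s=1$, the proposal $z'$ is uniform on $\rho z+(m+D)/L$, which lies in $\Omega$. By convexity and (B.1), $V(z')\le V(z)+3\gamma$. By (3.3), the proposal is accepted with probability at least $e^{-5}/2$, whatever the scores.

If two points are within distance $h$, their proposal sets overlap in a fraction at least $(1-1/(2n))^n\ge1/2$ of their volume. The law of the new score depends only on $z'$. Hence the transition laws from any two states whose points are within distance $h$ have a common part of mass at least $p_0=e^{-5}/16$.

Partition the states into $\Gamma_1$ and $\Gamma_2$. Let $\Gamma_1'$ be the set of states in $\Gamma_1$ from which the walk enters $\Gamma_2$ with probability less than $p_0/2$, and define $\Gamma_2'$ symmetrically. Let $\Gamma_3$ be the set of all other states. By reversibility, the stationary flow from $\Gamma_1$ to $\Gamma_2$ is at least $p_0\nu(\Gamma_3)/4$.

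If $\nu(\Gamma_i')<\nu(\Gamma_i)/2$ for some $i$, then $\nu(\Gamma_3)\ge\nu(\Gamma_i)/2$, and we are done. Otherwise, let $K_1$ and $K_2$ be the closures of the projections of $\Gamma_1'$ and $\Gamma_2'$ onto $\Omega$. By the preceding paragraph they are at distance at least $h$. By (3.3), the $z$-marginal of $\nu$ is within a factor $e^2$ of the log-concave law on $\Omega$ proportional to $e^{-V/\gamma}$. So (F2) gives
$$\nu(\Gamma_3)\ge e^{-4}\,\frac hr\,\min_i\nu(\Gamma_i')\ge\frac{e^{-4}h}{2r}\min_i\nu(\Gamma_i).\qquad∎$$

Take $C_1=3/c^2$. By (F3), the final state of an ideal walk is within $\delta$ of $\nu$ in total variation. By (3.4), it is within $2\delta$ of $\nu_b$.

### B.3 Coupling

Couple each real walk with an ideal walk by using the same proposals, the same acceptance variables and the same searches in tests. When a real test fails, complete the ideal one on imaginary searches.

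Suppose every real test satisfies Lemma 2. A passing test then returns a score that clipping leaves unchanged, and a test fails only at a point outside $S$. So the two walks agree unless the ideal walk visits a point outside $S$. At every step the law of the ideal walk has density at most $M$ with respect to $\nu$. By (3.4), it is outside $S$ with probability at most $\delta$.

The ideal walks are independent. Except with probability $2k\delta$, their final points can be identified with independent points $z^1,\dots,z^k$ drawn from the $z$-marginal of $\nu_b$. If the pilot or the ellipsoid step was unsuccessful, draw these points separately. Let $z^*$ be their average. It has mean $\nabla\Psi(b)$, and on the good event $\bar z=z^*$ and every $z^i$ lies in $S$.

### B.4 Room for compensation

Call a point *deep* if it equals $\rho z+m/L$ for some $z\in S$. The map $z\mapsto\rho z+m/L$ has Jacobian at least $1/2$ and increases $V$ by at most $3\gamma$. By (3.3) and (3.4),
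$$\nu_b(\text{deep})\ge\tfrac12e^{-5}\,\nu_b(S)\ge\tfrac14e^{-5}.$$
By the choice of $k$, some $z^i$ is deep except with probability $\delta$. For a deep point, (B.1) and convexity give $z^i+D/L\subset S'$. Averaging with the other points, which lie in $S$, we obtain
$$\bar z+\frac{D}{Lk}\subset S'. \tag{B.2}$$

We next show that $X/T_0\in S'$. By (2.1), the pilot and the final run of the learner each lose at most $R$ relative to $W(b)$ per search. By Lemma 2(c), each test loses at most $3L\gamma N$. By (2.2), $T_0F(X/T_0)\le R$. Therefore
$$T_0V(X/T_0)\le3L\gamma NJ+4R\le3L\gamma T_0 .$$

Since $V(y^*)=0$, convexity gives $S'\subset y^*+3(S-y^*)$. By (B.1), the difference of any two points of $S'$ therefore lies in $6rD$. In particular $\bar z-X/T_0\in6rD$. Together with (B.2), this shows that
$$\bar z+\lambda(\bar z-X/T_0)\in S'\qquad\text{whenever }0\le\lambda\le\frac1{6rLk}.$$

It remains to add the exceptional probabilities. They are $2\delta$ for the pilot, $2J\delta$ for the tests, $J\delta$ for visits outside $S$, $2k\delta$ for the identification of the final points, and $3\delta$ for the three further events used in this subsection. Their sum is at most $10J\delta\le T\delta/2$. ∎
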